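\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[An elementary proof of the nonlinear commutator estimate]{An elementary proof of the nonlinear commutator estimate for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\laps}[1]{(-\Delta)^{\frac{#1}{2}}}
\newcommand{\plaps}[2]{(-\Delta)^{#1}_{p,#2}}

\begin{document}

\begin{abstract}
We give a short proof of Schikorra's commutator estimate for the fractional $p$-Laplacian. A fractional derivative of the test function is written as an integral over mollification scales, and this integral is cut at the scale $|x-y|$. The small factor is then explicit, and the rest is H\"older's and Minkowski's inequality. Truncating the same integral gives the higher differentiability of solutions to nonlocal equations with measurable kernels, for all $p>1$ and without approximating the equation.
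\end{abstract}

\maketitle

\section{Introduction}

For $s\in(0,1)$, $p\in(1,\infty)$ and an open set $\Omega\subset\R^n$, the fractional $p$-Laplacian of a function $u$ acts on test functions by
\[
 \plaps{s}{\Omega}u[\varphi]:=\int_\Omega\int_\Omega
 \frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))\,(\varphi(x)-\varphi(y))}{|x-y|^{n+sp}}\,dx\,dy .
\]
Up to a factor $p$, this is the derivative of the Gagliardo energy
\[
 [u]_{W^{s,p}(\Omega)}^p:=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy .
\]
Background on the spaces $W^{s,p}$ can be found in \cite{DPV}.

When $p=2$ and $\Omega=\R^n$, the operator is a multiple of $(-\Delta)^s$, so raising its order from $s$ to $s+\eps$ amounts to applying $(-\Delta)^\eps$ to the test function. Schikorra \cite{S} discovered that this survives in the nonlinear case, up to an error of size $\eps$. Our aim is an elementary proof of his theorem, in the following form.

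\begin{theorem}\label{th:comm}
Let $s\in(0,1)$, $p\in(1,\infty)$ and $\eps\in[0,1-s)$. There is a constant $c=c(n,s,p,\eps)$ such that for every open set $B\subset\R^n$, every $u\in W^{s,p}(B)$ with $[u]_{W^{s+\eps,p}(B)}<\infty$ and every $\varphi\in C_c^\infty(B)$, the commutator
\[
 R(u,\varphi):=\plaps{s+\eps}{B}u[\varphi]-c\,\plaps{s}{B}u[\laps{\eps p}\varphi]
\]
satisfies
\begin{equation}\label{eq:comm}
 |R(u,\varphi)|\le \frac{C_n\,p}{s(1-s)}\ \eps\ [u]_{W^{s+\eps,p}(B)}^{p-1}\,[\varphi]_{W^{s+\eps,p}(\R^n)},
\end{equation}
where $C_n$ depends only on $n$. Whenever
\[
 \theta:=s-\eps(p-1)>0,
\]
the estimate holds for some $c>0$ with $\theta(1-\theta)$ in place of $s(1-s)$.
\end{theorem}

This contains \cite[Theorem 1.1]{S}, where $p\ge2$ and $B$ is a ball or $\R^n$. The substance of the theorem lies in the range $\theta>0$, where one may even take $c=1$ (Proposition~\ref{pr:cone}). The argument of \cite{S} is confined to the same range, since it needs the exponents $\gamma=\theta+\delta p$, $0<\delta<\eps$, to stay in a compact subset of $(0,1)$. For larger $\eps$ we take $c=0$, and in general no other choice is possible (Proposition~\ref{pr:czero}).

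H\"older's inequality removes $u$ from the problem and leaves a linear estimate.

\begin{lemma}\label{la:lin}
Let $p\in(1,\infty)$, $0<a<\sigma<1$ and $\theta:=\sigma-a$. There is $c=c(n,a)>0$ such that for $\varphi\in C_c^\infty(\R^n)$ and $g:=c\laps{a}\varphi$,
\begin{multline*}
 \brac{\int_{\R^n}\int_{\R^n}\left|\frac{\varphi(x)-\varphi(y)}{|x-y|^a}-\big(g(x)-g(y)\big)\right|^p
 \frac{dx\,dy}{|x-y|^{n+\theta p}}}^{\frac1p}\\
 \le\frac{C_n\,a}{\theta(1-\theta)}\,[\varphi]_{W^{\sigma,p}(\R^n)} .
\end{multline*}
\end{lemma}

The proof compares two formulas. If $\varphi_r$ is the mollification of $\varphi$ at scale $r$, then
\begin{equation}\label{eq:two}
 c\laps{a}\varphi=a\int_0^\infty(\varphi-\varphi_r)\,\frac{dr}{r^{1+a}},
 \qquad
 \frac{\varphi}{|h|^a}=a\int_{|h|}^\infty\varphi\,\frac{dr}{r^{1+a}} .
\end{equation}
Both carry the factor $a$. Their difference involves only $\varphi-\varphi_r$ for $r<|h|$, which is small, and $\varphi_r$ for $r>|h|$, which varies little over the distance $|h|$.

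In \cite{S}, the factor $\eps$ is obtained by representing $\varphi$ as a Riesz potential and differentiating the kernel with respect to its order. This leads to a logarithmic potential, which is estimated by Littlewood--Paley theory and the identification of $W^{s,p}$ with a Triebel--Lizorkin space. Lee and Song \cite[Lemma 4.1]{LS} recently extended the estimate to $p>1$, for small $\eps$, along the same route. They also repaired a step in the logarithmic potential estimate, using the Mikhlin multiplier theorem. None of these tools is needed here.

Our ingredients are classical. The first formula in \eqref{eq:two} is a variant of Bochner's subordination formula \cite{B}. The splitting $\varphi=(\varphi-\varphi_r)+\varphi_r$ is the usual one for the $K$-functional between $L^p$ and $\dot W^{1,p}$. Integrating one part over small scales and the other over large scales is the construction behind the commutator theorem of Jawerth, Rochberg and Weiss \cite{JRW}; see also \cite{MM}. Milman \cite{M} applied that circle of ideas to the estimates of Iwaniec and Sbordone \cite{I,IS}, which are the local counterpart of Theorem~\ref{th:comm}. What we add is the observation that this construction produces Schikorra's commutator exactly. No result of interpolation theory is used.

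The principal application in \cite{S} is higher differentiability, and this simplifies as well. Let $\Lambda\ge1$, and let $\Phi:\R\to\R$ and $K$ be Borel functions with
\[
 |\Phi(t)|\le\Lambda|t|^{p-1},\qquad \Phi(t)t\ge|t|^p,\qquad
 \Lambda^{-1}\le K(x,y)|x-y|^{n+sp}\le\Lambda .
\]
The operator $\plaps{s}{\Omega}$ is a special case of
\[
 \mathcal{L}u[\psi]:=\int_\Omega\int_\Omega K(x,y)\,\Phi(u(x)-u(y))\,(\psi(x)-\psi(y))\,dx\,dy .
\]

\begin{theorem}\label{th:diff}
Let $s\in(0,1)$ and $p\in(1,\infty)$. There is $\eps_0=\eps_0(n,s,p,\Lambda)>0$ with the following property. Let $\eps\in(0,\eps_0)$, let $\Omega\subset\R^n$ be open, and suppose that $u\in W^{s,p}(\Omega)$ satisfies
\begin{equation}\label{eq:pde}
 |\mathcal{L}u[\psi]|\le M\,\|\psi\|_{W^{s-\eps(p-1),p}(\R^n)}\qquad\text{for all }\psi\in C_c^\infty(\Omega).
\end{equation}
Then $u\in W^{s+\eps,p}_{loc}(\Omega)$, and for every open $\Omega_1\Subset\Omega$,
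\[
 [u]_{W^{s+\eps,p}(\Omega_1)}\le C\brac{M^{\frac1{p-1}}+[u]_{W^{s,p}(\Omega)}},
\]
where $C=C(n,s,p,\Lambda,\Omega_1,\Omega)$.
\end{theorem}

For $p\ge2$ this is \cite[Theorems 1.3 and 1.4]{S}, with the power of $M$ that homogeneity dictates (cf.\ \cite[Lemma 5.1]{S}). For $p<2$ it is due to Lee and Song \cite[Theorem 1.1]{LS}. The phenomenon was found for $p=2$ by Kuusi, Mingione and Sire \cite{KMS} through a fractional Gehring lemma. For linear equations, Auscher, Bortz, Egert and Saari \cite{ABES} derived it from \v{S}ne\u{\i}berg's theorem.

The proof in \cite{S} absorbs $[u]_{W^{s+\eps,p}}$ before this quantity is known to be finite. Lee and Song justify that step by solving regularized problems. We instead discard the scales $r<\kappa$ in \eqref{eq:two}, much as one truncates in the proof of Gehring's lemma. All quantities are then finite from the start, and a single test function suffices.

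\section{Outline and Notation}

Section~\ref{s:comm} reduces Theorem~\ref{th:comm} to Lemma~\ref{la:lin}, which is proved in Section~\ref{s:lin}. These two sections are the whole proof of the commutator estimate. Theorem~\ref{th:diff} is proved in Section~\ref{s:diff}. The appendix discusses the constant $c$ and is not used in the proofs.

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$, $p':=p/(p-1)$, and $\delta_hv:=v(\cdot+h)-v$. On the whole space we abbreviate
\[
 [v]_t^p:=[v]_{W^{t,p}(\R^n)}^p=\int_{\R^n}\|\delta_hv\|_p^p\,\frac{dh}{|h|^{n+tp}},
 \qquad \|v\|_{W^{t,p}(\R^n)}:=\|v\|_p+[v]_t .
\]
The operator $\laps{a}$ is the Fourier multiplier with symbol $|\xi|^a$. We fix a radial function $0\le\rho\in C_c^\infty(\{|z|<1\})$ with $\int\rho=1$ and set
\[
 v_r(x):=\int_{\R^n}\rho(z)\,v(x-rz)\,dz .
\]
The constant $C_n$ depends only on $n$ and may change between occurrences.

\section{The commutator estimate: Proof of Theorem~\ref{th:comm}}\label{s:comm}

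\begin{proof}
For $\eps=0$ take $c=1$. Suppose that $\eps>0$ and $\theta>0$, and take $c$ and $g$ from Lemma~\ref{la:lin} with $a=\eps p$ and $\sigma=s+\eps$. Then $R(u,\varphi)$ equals
\[
 \int_B\int_B\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{n+sp}}
 \brac{\frac{\varphi(x)-\varphi(y)}{|x-y|^a}-\big(g(x)-g(y)\big)}dx\,dy .
\]
Since $sp=\sigma(p-1)+\theta$, H\"older's inequality for the measure $|x-y|^{-n}dx\,dy$ and Lemma~\ref{la:lin} give
\[
 |R(u,\varphi)|\le\frac{C_n\,\eps p}{\theta(1-\theta)}\,[u]_{W^{\sigma,p}(B)}^{p-1}\,[\varphi]_\sigma .
\]
This is the last assertion of the theorem. It implies \eqref{eq:comm} if $\eps\le\frac{s}{2(p-1)}$, because then $\theta(1-\theta)\ge\frac12s(1-s)$. If $\eps>\frac{s}{2(p-1)}$, we have $1\le 2p\eps/s$, and \eqref{eq:comm} with $c=0$ is H\"older's inequality.
\end{proof}

\section{The linear estimate: Proof of Lemma~\ref{la:lin}}\label{s:lin}

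We need one standard fact about mollification. For $v\in L^p(\R^n)$ put
\[
 m_v(r):=\brac{r^{-n}\int_{|z|<r}\|\delta_zv\|_p^p\,dz}^{\frac1p}.
\]
Since $\int\rho=1$ and $\int\nabla\rho=0$,
\[
 v_r-v=\int\rho(z)\,\delta_{-rz}v\,dz,\qquad r\nabla v_r=\int\nabla\rho(z)\,\delta_{-rz}v\,dz .
\]
By Minkowski's and H\"older's inequalities, both functions have $L^p$-norm at most $C_nm_v(r)$. Consequently,
\begin{equation}\label{eq:moll}
 \|\delta_h(v-v_r)\|_p\le C_n\,m_v(r),\qquad
 \|\delta_hv_r\|_p\le C_n\,\frac{|h|}{r}\,m_v(r).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{la:lin}]
The first integral in \eqref{eq:two} converges in $W^{1,q}(\R^n)$ for every $q\geq1$, because $\|\varphi-\varphi_r\|_{W^{1,q}}\le C_{\varphi,q}\min\{r,1\}$ and $0<a<1$. As $\hat\rho$ is radial, this integral acts on $\varphi$ as the Fourier multiplier
\[
 a\int_0^\infty\big(1-\hat\rho(r\xi)\big)\frac{dr}{r^{1+a}}=c\,|\xi|^a,
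 \qquad c:=a\int_0^\infty\big(1-\hat\rho(re_1)\big)\frac{dr}{r^{1+a}}>0 .
\]
So \eqref{eq:two} holds with this $c$. Subtract its two formulas and apply $\delta_h$:
\begin{equation}\label{eq:split}
\begin{split}
 E_h&:=|h|^{-a}\delta_h\varphi-\delta_hg\\
 &\phantom{:}=a\int_{|h|}^\infty\delta_h\varphi_r\,\frac{dr}{r^{1+a}}
 -a\int_0^{|h|}\delta_h(\varphi-\varphi_r)\,\frac{dr}{r^{1+a}} .
\end{split}
\end{equation}
By \eqref{eq:moll},
\begin{equation}\label{eq:Eh}
 \|E_h\|_p\le C_n\,a\int_0^\infty\min\Big\{1,\frac{|h|}{r}\Big\}\,m_\varphi(r)\,r^{-a}\,\frac{dr}{r}.
\end{equation}
With the substitution $r=t|h|$ this reads
\begin{equation}\label{eq:scaled}
 \frac{\|E_h\|_p}{|h|^\theta}\le C_n\,a\int_0^\infty\min\{t^\theta,t^{\theta-1}\}\,
 \frac{m_\varphi(t|h|)}{(t|h|)^\sigma}\,\frac{dt}{t}.
\end{equation}
The quantity to be estimated is the norm of the left-hand side in $L^p(\R^n,|h|^{-n}dh)$. This measure is invariant under dilations, so the norm of $h\mapsto m_\varphi(t|h|)/(t|h|)^\sigma$ does not depend on $t$. It is at most $C_n[\varphi]_\sigma$, by polar coordinates and Fubini's theorem:
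\begin{equation}\label{eq:fub}
 \int_0^\infty\frac{m_\varphi(r)^p}{r^{\sigma p}}\,\frac{dr}{r}
 =\int_{\R^n}\|\delta_z\varphi\|_p^p\int_{|z|}^\infty\frac{dr}{r^{n+\sigma p+1}}\,dz
 =\frac{[\varphi]_\sigma^p}{n+\sigma p}.
\end{equation}
The lemma follows from Minkowski's inequality in \eqref{eq:scaled}, since
\[
 \int_0^\infty\min\{t^\theta,t^{\theta-1}\}\,\frac{dt}{t}=\frac1{\theta(1-\theta)} .\qedhere
\]
\end{proof}

\section{Higher Differentiability: Proof of Theorem~\ref{th:diff}}\label{s:diff}

We keep the notation $a=\eps p$ and $\theta=s-\eps(p-1)$, and assume that $0<\eps\le\min\{\frac{s}{2p},\frac{1-s}{2}\}$. In particular $a\le\frac s2\le\theta$. Fix $\kappa\in(0,1)$ and set
\[
 w(r):=\max\{r,\kappa\}^{-a},\qquad d\mu:=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad Dv(x,y):=v(x)-v(y).
\]
On $\R^n\times\R^n$ we write $w$ for $w(|x-y|)$, and $\|\cdot\|_w$ for the norm of $L^p(w\,d\mu)$. Since $w$ is bounded, $\|Dv\|_w$ is finite for all $v\in W^{s,p}(\R^n)$. As $\kappa\downarrow0$, it increases to $[v]_{s+\eps}$. Here is the truncated form of Lemma~\ref{la:lin}.

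\begin{lemma}\label{la:trunc}
For $v\in W^{s,p}(\R^n)$, the function
\[
 g:=a\int_\kappa^\infty(v-v_r)\,\frac{dr}{r^{1+a}}
\]
belongs to $W^{s,p}(\R^n)$, and with $C_1=C_1(n,s,p)$,
\[
 \|w^{-1}Dg-Dv\|_w\le C_1\,\eps\,\|Dv\|_w,\qquad \|g\|_p\le C_1\|v\|_{W^{s,p}(\R^n)} .
\]
\end{lemma}

\begin{proof}
The integral converges in $W^{s,p}(\R^n)$, as mollification does not increase the norm. For the bound on $\|g\|_p$, use $\|v-v_r\|_p\le C_nm_v(r)\le C_nr^s[v]_s$ for $r<1$ and $\|v-v_r\|_p\le2\|v\|_p$ for $r\ge1$.

Since $w(|h|)=a\int_{\max\{|h|,\kappa\}}^\infty r^{-1-a}\,dr$, the function $E_h:=w(|h|)\delta_hv-\delta_hg$ is given by the right-hand side of \eqref{eq:split}, with $v$ for $\varphi$ and both integrals restricted to $r>\kappa$. Hence \eqref{eq:Eh} holds with $m_v(r)w(r)$ in place of $m_\varphi(r)r^{-a}$. Substitute $r=t|h|$, and use $w(t|h|)\le\max\{1,t^{-a}\}\,w(|h|)$ and $s-a/p'=\theta$. This gives
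\[
 \frac{\|E_h\|_p}{w(|h|)^{1/p'}|h|^s}\le C_n\,a\int_0^\infty\min\{t^\theta,t^{s-1}\}\,
 \frac{m_v(t|h|)\,w(t|h|)^{1/p}}{(t|h|)^s}\,\frac{dt}{t}.
\]
The norm of the left-hand side in $L^p(\R^n,|h|^{-n}dh)$ is $\|w^{-1}Dg-Dv\|_w$. As $w$ is nonincreasing, the computation \eqref{eq:fub} yields
\[
 \int_0^\infty \frac{m_v(r)^p\,w(r)}{r^{sp}}\,\frac{dr}{r}\le\|Dv\|_w^p .
\]
Minkowski's inequality now gives the claim, with the constant $C_na\,(\frac1\theta+\frac1{1-s})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:diff}]
Put $S:=[u]_{W^{s,p}(\Omega)}$. The constants denoted by $C$ or hidden in $\lesssim$ depend on $n,s,p,\Lambda,\Omega_1,\Omega$, but not on $\kappa$.

\emph{Step 1: Localization.} Choose an open set $\Omega_2$ with $\Omega_1\Subset\Omega_2\Subset\Omega$. Let $\eta:\R^n\to[0,1]$ have compact support in $\Omega_2$, with $\eta=1$ on $\Omega_1$ and with $\eta$ and $\eta^{p-1}$ Lipschitz. A high power of a smooth cutoff function will do. Let $\bar u$ be the mean of $u$ over $\Omega_2$, and set
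\[
 v:=\eta\,(u-\bar u),\qquad U(x,y):=\eta(x)\,Du(x,y),
\]
extended by zero outside $\Omega$ and $\Omega\times\Omega$, respectively. By Jensen's inequality, $\|v\|_p\le\|u-\bar u\|_{L^p(\Omega_2)}\lesssim S$. Also $Y:=\|U\|_w\le\kappa^{-\eps}S<\infty$.

Let $\ell:=\min\{1,\dist(\supp\eta,\R^n\setminus\Omega_2)\}$. If $|x-y|<\ell$, then either both points lie outside $\supp\eta$ and $Dv=U=0$, or both lie in $\Omega_2$ and
\[
 |Dv-U|=|\eta(x)-\eta(y)|\,|u(y)-\bar u|\lesssim|x-y|\,|u(y)-\bar u| .
\]
If $|x-y|\ge\ell$, we use $|Dv-U|\le|v(x)|+|v(y)|+|U|$. Since $1-s-\eps\ge\frac{1-s}2$, these bounds give
\[
 \int_{\R^n}\int_{\R^n}|Dv-U|^p\max\{1,|x-y|^{-a}\}\,d\mu\lesssim S^p .
\]
Therefore $\|v\|_{W^{s,p}(\R^n)}\lesssim S$ and $\|Dv-U\|_w\lesssim S$. For the function $g$ of Lemma~\ref{la:trunc} we conclude that
\begin{equation}\label{eq:Dg}
 Dg=w\,(U+Z),\qquad\|Z\|_w\le C_1\eps Y+CS,\qquad\|g\|_p\lesssim S .
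\end{equation}

\emph{Step 2: The test function.} Let $\psi:=\eta^{p-1}g$. Then
\[
 D\psi=\eta(x)^{p-1}Dg+b,\qquad b(x,y):=\big(\eta(x)^{p-1}-\eta(y)^{p-1}\big)\,g(y).
\]
Since $|b|\lesssim\min\{1,|x-y|\}\,|g(y)|$,
\begin{equation}\label{eq:b}
 \int_{\R^n}\int_{\R^n}\frac{|b|^p}{|x-y|^{n+tp}}\,dx\,dy\lesssim S^p\qquad\text{for }t\in\{\theta,s\}.
\end{equation}
In particular $\psi\in W^{s,p}(\R^n)$, and $\psi$ has compact support in $\Omega$. The mollifications of $\psi$ converge in $W^{s,p}(\R^n)$ and do not increase the $W^{\theta,p}$-norm, so \eqref{eq:pde} holds for $\psi$. Moreover, $w\le|x-y|^{-a}$ implies
\[
 [g]_\theta^p=\int_{\R^n}\int_{\R^n}|Dg|^p\,|x-y|^{a(p-1)}\,d\mu
 \le\|w^{-1}Dg\|_w^p=\|U+Z\|_w^p .
\]
Together with \eqref{eq:Dg} and \eqref{eq:b}, this shows that
\begin{equation}\label{eq:upper}
 \mathcal{L}u[\psi]\le M\|\psi\|_{W^{\theta,p}(\R^n)}\lesssim M\,(Y+S).
\end{equation}

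\emph{Step 3: Absorption.} Insert $D\psi=\eta(x)^{p-1}w\,(U+Z)+b$ into the definition of $\mathcal{L}u[\psi]$. On $\Omega\times\Omega$ we have
\[
 \eta(x)^{p-1}\Phi(Du)\,U\ge|U|^p,\qquad \eta(x)^{p-1}|\Phi(Du)|\le\Lambda|U|^{p-1}.
\]
H\"older's inequality and \eqref{eq:b} therefore give
\begin{equation}\label{eq:lower}
 \mathcal{L}u[\psi]\ge\Lambda^{-1}Y^p-\Lambda^2Y^{p-1}\|Z\|_w-CS^p .
\end{equation}
Let $\eps_0:=\min\{\frac{s}{2p},\frac{1-s}{2},\frac1{2\Lambda^3C_1}\}$. Since $Y$ is finite, \eqref{eq:Dg}, \eqref{eq:upper} and \eqref{eq:lower} yield, for $\eps<\eps_0$,
\[
 Y^p\lesssim SY^{p-1}+S^p+M(Y+S).
\]
By Young's inequality, $Y\lesssim S+M^{\frac1{p-1}}$. On $\Omega_1\times\Omega_1$ we have $U=Du$, so the theorem follows by monotone convergence as $\kappa\downarrow0$.
\end{proof}

\appendix
\section{The constant $c$}

The normalization of $c$ in Theorem~\ref{th:comm} matters only up to $O(\eps)$. Thus the theorem also holds with the constant used in \cite{S}, which is a quotient of normalizing factors of Riesz potentials and equals $1+O(\eps)$.

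\begin{proposition}\label{pr:cone}
If $\theta>0$ and $|c'-1|\le A\eps p$, then the last assertion of Theorem~\ref{th:comm} holds with $c'$ in place of $c$ and $(1+A)C_n$ in place of $C_n$. In particular, one can take $c=1$.
\end{proposition}

\begin{proof}
We may assume $a=\eps p>0$. The constant of Section~\ref{s:lin} satisfies
\[
 c-1=a\int_0^1\big(1-\hat\rho(re_1)\big)\frac{dr}{r^{1+a}}-a\int_1^\infty\hat\rho(re_1)\,\frac{dr}{r^{1+a}} .
\]
Since $|1-\hat\rho(re_1)|\le C_nr^2$ and $|\hat\rho(re_1)|\le C_n/r$, we get $|c-1|\le C_na$. The decay of $\hat\rho$ and the definition of $c$ also give $c\ge1/C_n$. By Theorem~\ref{th:comm} and H\"older's inequality,
\[
 \big|\plaps{s}{B}u[\laps{a}\varphi]\big|\le\frac{C_n}{\theta(1-\theta)}\,[u]_{W^{s+\eps,p}(B)}^{p-1}\,[\varphi]_{s+\eps}.
\]
Replacing $c$ by $c'$ changes $R(u,\varphi)$ by at most $(A+C_n)a$ times this quantity.
\end{proof}

For large $\eps$, on the other hand, the choice $c=0$ can be forced.

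\begin{proposition}\label{pr:czero}
Let $p>\frac2{1-s}$ and $\eps=\frac2p$, and let $B$ be a ball or $\R^n$. If \eqref{eq:comm} holds for all $u,\varphi\in C_c^\infty(B)$, with any finite constant on the right-hand side, then $c=0$.
\end{proposition}

\begin{proof}
Put $\sigma=s+\eps<1$, and note that $\laps{\eps p}=-\Delta$. If $c\ne0$, then \eqref{eq:comm} and H\"older's inequality give
\begin{equation}\label{eq:false}
 \big|\plaps{s}{B}u[-\Delta\varphi]\big|\lesssim[u]_\sigma^{p-1}[\varphi]_\sigma .
\end{equation}
Take $u_0\in C_c^\infty(B)$ equal to $1$ on a ball $B'\subset B$ and to $0$ on a ball $B''\subset B$. Take $0\ne\zeta\in C_c^\infty(B')$ and set
\[
 \varphi_k:=k^{-2}\zeta\cos(kx_1),\qquad\psi_k:=-\Delta\varphi_k,\qquad u_k:=u_0+k^{-\sigma}\psi_k .
\]
From $[v]_\sigma\lesssim\|v\|_p^{1-\sigma}\|\nabla v\|_p^\sigma$ we get $[\varphi_k]_\sigma\lesssim k^{\sigma-2}$ and $[u_k]_\sigma\lesssim1$. By \eqref{eq:false},
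\[
 d_k:=\plaps{s}{B}u_k[\psi_k]-\plaps{s}{B}u_0[\psi_k]\lesssim k^{\sigma-2}.
\]
The integrand of $d_k$ is nonnegative, because $t\mapsto|t|^{p-2}t$ is increasing. Keeping only $B'\times B''$ and using $\psi_k=\zeta\cos(kx_1)+O(1/k)$, we find for large $k$ that
\[
 d_k\gtrsim\int_{B'}\big((1+k^{-\sigma}\psi_k)^{p-1}-1\big)\,\psi_k\,dx
 \gtrsim k^{-\sigma}\|\psi_k\|_2^2\gtrsim k^{-\sigma}.
\]
Since $\sigma<1$, the two bounds are incompatible as $k\to\infty$.
\end{proof}

\end{document}
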